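# The Decoding Threshold of Nonbinary Cycle Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cycle codes over an alphabet of size $q$, defined on random $d$-regular graphs without short cycles, are studied on the $q$-ary symmetric channel. Their maximum-likelihood (ML) threshold is at most the noise level $p^*$ at which the Bhattacharyya parameter of the channel equals $1/(d-1)$. It is proved that the threshold equals $p^*$ for ternary codes of every degree, and for every alphabet when $d\ge Cq^{3/2}$, where $C$ is an absolute constant. In these cases a polynomial-time decoder recovers the entire codeword at every noise level below $p^*$, although minimum-weight decoding is NP-hard. It is also proved that the threshold is strictly below $p^*$ when $d\le q^{3/2}/C$, so that the exponent $3/2$ is optimal. An application to decoded quantum interferometry is given.

**Keywords:** cycle codes, nonbinary LDPC codes, decoding threshold, sum-product decoding, local search.

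## I. Introduction

A *cycle code* is a low-density parity-check (LDPC) code in which every symbol lies in exactly two checks. Its minimum distance is at most logarithmic, but it can correct a constant fraction of random errors. For *binary* cycle codes this fraction is known exactly, through the work of Decreusefond and Zémor [1], Tillich and Zémor [2], and Nelson and van Zwam [3]. The best threshold on $d$-regular graphs is given by $(d-1)B=1$, where $B$ is the Bhattacharyya parameter of the channel. It is attained in polynomial time by weighted matching [4].

*Nonbinary* codes of column weight two are of practical interest [5], but their thresholds are less well understood. The inequality $(d-1)B<1$ is the stability condition for sum-product decoding [6], [7]. It guarantees convergence only after the error rate has become small. A replica calculation in [8] suggested a continuous decoding transition for such codes.

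Recently, Apte et al. [9] studied nonbinary cycle codes in connection with *decoded quantum interferometry* (DQI) [10]. They proved that minimum-weight decoding is NP-hard over every field of size $q>2$. On the Linial–Simkin ensemble of high-girth graphs they proved that the ML threshold is at most the *simple-cycle value* $p^*$. They also proved that it is at least $(1-16q/d^{2/3})p^*$ when $q\le d^{2/3}/32$. Their efficient decoder, based on linear programming, is certified at a smaller noise level. These results do not decide whether the threshold equals $p^*$ for any nonbinary alphabet, whether it can be attained efficiently, or whether the scale $q\asymp d^{2/3}$ is an artifact of the proof.

In this work we answer all three questions for uniformly random regular graphs conditioned on large girth. The threshold equals $p^*$, and is attained in polynomial time, if $q=3$ or if $q$ is below a constant multiple of $d^{2/3}$. It is strictly smaller if $q$ exceeds another constant multiple of $d^{2/3}$. Our block-decoding theorem uses this ensemble rather than the one in [9]. The symbol-decoding results and the strict upper bound hold for every sequence of regular graphs with growing girth, and hence for both ensembles.

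Section II fixes notation and states the main theorem. Section III analyzes sum-product decoding on the infinite tree. Section IV converts a small symbol error rate into exact recovery. Upper bounds are proved in Section V, and the application to DQI appears in Section VI. Section VII lists some remaining problems.

## II. General Settings

Let $A$ be an abelian group of order $q\ge2$, for example the additive group of a finite ring or field. Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, with $d\ge3$, and put $k=d-1$. Orient the edges arbitrarily. For $x\in A^E$, let $\partial x(v)$ be the sum of $x$ over the edges leaving $v$ minus its sum over the edges entering $v$. The cycle code of $G$ is $\ker\partial$. We write $|x|$ for Hamming weight, and all logarithms are natural.

The channel adds an error word $e$ with independent symbols. Each symbol is zero with probability $1-p$ and takes each nonzero value with probability $t=p/(q-1)$, where $0<p<1-1/q$. Denote this distribution by $P$. Decoding amounts to recovering $e$ from the syndrome $s=\partial e$, and the ML decoder returns a solution of minimum weight. Define
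$$
\theta=\frac{t}{1-p},\qquad \kappa=\tfrac12\log\frac1\theta,\qquad B=2\sqrt{t(1-p)}+(q-2)t .
$$
Note that $B\ge qt\ge p$. Since $1+(q-1)B=\big(\sqrt{1-p}+\sqrt{(q-1)p}\big)^2$, the parameter $B$ increases from $0$ to $1$. The solution of $kB=1$ is
$$
p^*=\frac{q-1}{k\big(\sqrt{k+q-1}+\sqrt{k-1}\big)^2}. \tag{1}
$$

Let $\mathcal G(n,d,g)$ be the uniform distribution on $d$-regular graphs with $n$ vertices and girth at least $g\ge3$. This is the configuration model conditioned on having no cycle shorter than $g$. We use the following standard fact [11]. In the configuration model, the numbers $N_\ell$ of cycles of fixed lengths $\ell$ converge jointly, with all moments, to independent Poisson variables of means $k^\ell/(2\ell)$. In particular, the conditioning event has probability bounded away from zero for each fixed $g$.

**Definition II.1.** A decoder is *reliable at $p$* if its block error probability, averaged over $\mathcal G(n,d,g)$, satisfies
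$$
\lim_{g\to\infty}\limsup_{n\to\infty}\Pr(\hat e\ne e)=0 .
$$
The threshold $p_{\rm ML}$ is the supremum of those $p_0$ for which ML decoding is reliable at every $p<p_0$. The threshold $p_{\rm poly}$ is defined in the same way with polynomial-time decoders, which may depend on $A$, $d$ and $p$.

Clearly $p_{\rm poly}\le p_{\rm ML}$. For a reliable decoder, letting $g$ grow slowly with $n$ gives a sequence of codes with vanishing block error probability.

**Theorem II.1.** *There is an absolute constant $C$ for which the following hold.*

1. *For all $q$ and $d$, we have $p_{\rm ML}\le p^*$.*
2. *If $q=3$, or if $d\ge Cq^{3/2}$, then $p_{\rm poly}=p_{\rm ML}=p^*$.*
3. *If $d\le q^{3/2}/C$, then $p_{\rm ML}<p^*$.*

**Example II.1.** Ternary cycle codes of cubic graphs have asymptotic rate $1/3$. By (1), their threshold is exactly $1/9$.

A sequence of $d$-regular graphs is *locally tree-like* if, for every fixed radius, all but $o(n)$ of the balls of that radius are trees. This holds when the girth grows, and it holds in probability for $\mathcal G(n,d,g)$.

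## III. Decoding on the Tree

Consider the infinite rooted tree in which every vertex has $k$ children. Each vertex $w$, including the root, has a parent edge carrying an error $x_w$. Let $X_w$ be the sum of the errors on its child edges. Since $P$ is invariant under negation, we may orient the edges so that $s_w=x_w-X_w$.

Let $\pi_w$ be the conditional distribution of $X_w$ given the syndromes at the proper descendants of $w$. Let $\nu_w$ be the conditional distribution of $x_w$ given these syndromes and $s_w$. If $w_1,\dots,w_k$ are the children of $v$, then
$$
\nu_w(x)\propto P(x)\,\pi_w(x-s_w),\qquad \pi_v=\nu_{w_1}*\cdots*\nu_{w_k}. \tag{2}
$$
The factors in the convolution are independent. All the $\pi_w$ have the same law, and we omit the subscript when possible.

As in [6], [7], we measure uncertainty by a Bhattacharyya sum:
$$
b(\pi)=\Big(\sum_x\sqrt{\pi(x)}\Big)^2-1,\qquad z=\mathbb E\,b(\pi).
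$$
For $a\ne0$, put $r(a)=\pi(X+a)/\pi(X)$. Then $\mathbb E\,r(a)\le1$ and $z=\sum_{a\ne0}\mathbb E\sqrt{r(a)}$. By (2), the corresponding ratio for $\nu$ is $\xi_a r(a)$, where $\xi_a=P(x_w+a)/P(x_w)$ is independent of $r(a)$. The variable $\xi_a$ takes the values $\theta,1,1/\theta$ with probabilities $1-p$, $(q-2)t$, $t$, respectively. Therefore
$$
\mathbb E\,b(\nu)=Bz. \tag{3}
$$

**Lemma III.1.** *If $z=0$, then on every locally tree-like sequence there is a polynomial-time estimator $x$ with $|x-e|=o(n)$ in probability.*

*Proof.* If $z=0$, then $\pi$ is almost surely a point mass. By martingale convergence, $x_w=s_w+X_w$ can be estimated from the syndromes within depth $i$, with an error probability tending to zero as $i\to\infty$. For each edge of $G$, compute this estimate by the sum-product recursion (2). Use the largest depth $i\le\log\log n$ for which the relevant neighborhood is a tree. The expected number of wrong symbols is $o(n)$. ∎

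### A. The Ternary Alphabet

The function $b$ is not subadditive under convolution, even for $q=3$. It becomes subadditive after averaging over a reflection. Write $\check\pi(x)=\pi(-x)$.

**Proposition III.2.** *For all distributions $\pi,\pi'$ on $\mathbb Z_3$,*
$$
\tfrac12\big[b(\pi*\pi')+b(\pi*\check\pi')\big]\le b(\pi)+b(\pi').
$$

*Proof.* By continuity we may assume that all entries are positive. Put $x_i=\sqrt{\pi(i)}$, $y_j=\sqrt{\pi'(j)}$, $X=\sum x_i$ and $Y=\sum y_j$. Put also $a_i=x_0x_1x_2/x_i$ and $a'_j=y_0y_1y_2/y_j$. Thus $X^2-1=2\sum a_i$ and $Y^2-1=2\sum a'_j$.

For a permutation $\sigma$ of $\mathbb Z_3$, define
$$
w_\sigma=\sum_i x_iy_{\sigma(i)},\qquad
u_\sigma^2=\sum_i x_i^2y_{\sigma(i)}^2=w_\sigma^2-2\sum_i a_ia'_{\sigma(i)} .
$$
The entries of $\pi*\pi'$ are the numbers $u_\sigma^2$ for the three odd permutations. Those of $\pi*\check\pi'$ correspond to the three even permutations. Over either triple, $\sum w_\sigma=XY$, so the Cauchy–Schwarz inequality gives $(\sum u_\sigma)^2\le XY\sum u_\sigma^2/w_\sigma$. Averaging over the two triples, the left side of the proposition is at most
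$$
X^2Y^2-1-\sum_{i,j}a_ia'_jS_{ij},\qquad S_{ij}=XY\sum_{\sigma:\,\sigma(i)=j}\frac1{w_\sigma}.
$$
Since $(X^2-1)(Y^2-1)=4\sum a_ia'_j$, it suffices to show that $\sum a_ia'_j(S_{ij}-4)\ge0$.

The two numbers $w_\sigma$ occurring in $S_{ij}$ have sum $XY(1-D_{ij})$, where
$$
D_{ij}=\frac{x_i}X+\frac{y_j}Y-\frac{3x_iy_j}{XY}.
$$
Hence $S_{ij}\ge4/(1-D_{ij})\ge4+4D_{ij}$. Put $U=3x_0x_1x_2/X$ and $U'=3y_0y_1y_2/Y$. The arithmetic–geometric mean inequality gives $\sum a_i\ge3U$ and $\sum a'_j\ge3U'$. Consequently,
$$
\sum_{i,j}a_ia'_jD_{ij}=U\sum_j a'_j+U'\sum_i a_i-3UU'\ge0 . \qquad ∎
$$

**Theorem III.3.** *If $q=3$ and $kB<1$, then $z=0$.*

*Proof.* Negating all errors shows that $\nu$ and $\check\nu$ have the same law. Apply Proposition III.2 successively to the independent factors in (2). By (3), this gives $z\le kBz$. ∎

### B. General Alphabets

In this subsection we assume that $kB<1$ and $k\ge\max(q,4)$. Since $p\le B$ and $2\sqrt{t(1-p)}\le B$, we have
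$$
p\le\tfrac12,\qquad \sqrt\theta\le 1/k,\qquad k^2t\le\tfrac12. \tag{4}
$$
We first show that $z$ is small, using a rule similar to verification decoding [12]. We then show that $z$ cannot be both small and positive.

**Lemma III.4.** *We have $z\le2\sqrt\Delta+\Delta$, where $\Delta=q/k+3q^3/k^2$.*

*Proof.* Put $\zeta=kp$, so that $\zeta\le q/(2k)$ by (4). Define estimates $g_v^i$ of $x_v$ as follows. Set $g_v^0=0$. Set $g_v^{i+1}=0$ if some child $w$ of $v$ has $g_w^i=-s_v$, and set $g_v^{i+1}=s_v$ otherwise. Let
$$
\alpha_i=\Pr(g^i_v\ne0\mid x_v=0),\qquad \beta_i=\Pr(g^i_v\ne x_v\mid x_v\ne0).
$$

If $x_v=0$, a wrong estimate requires either two erroneous child edges, or one whose own estimate is wrong. If $x_v\ne0$, it requires either an erroneous child edge, or an error-free child edge whose estimate equals $-x_v$. In the latter case $x_v$ is uniform on $A\setminus\{0\}$ and independent of that estimate. Thus
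$$
\alpha_{i+1}\le\zeta^2/2+\zeta\beta_i,\qquad \beta_{i+1}\le\zeta+k\alpha_i/(q-1).
$$
Since $\zeta k/(q-1)=k^2t\le1/2$, both $\limsup\alpha_i$ and $\limsup(\zeta^2/2+\zeta\beta_i)$ are at most $3\zeta^2$.

Let $\mathcal L$ be the set of nonzero values of $g_w^i$ over the children $w$ of $v$. It is determined by the observations defining $\pi=\pi_v$. We have
$$
\Pr(X_v\notin\mathcal L\cup\{0\})\le\zeta^2/2+\zeta\beta_i,\qquad
\mathbb E\big[|\mathcal L|\,\mathbf 1_{X_v\in\mathcal L}\big]\le k(p+\alpha_i\zeta).
$$
For the second bound, a child contributes only if its edge is erroneous, or if its estimate is wrong and another child edge is erroneous.

Put $Y=\sum_{x\ne0}\sqrt{\pi(x)}$. By Cauchy–Schwarz,
$$
Y^2\le2|\mathcal L|\,\pi(\mathcal L)+2q\,\pi\big(A\setminus(\mathcal L\cup\{0\})\big).
$$
Letting $i\to\infty$ gives $\mathbb EY^2\le2\zeta+6k\zeta^3+6q\zeta^2\le\Delta$. Finally, $b(\pi)\le2Y+Y^2$. ∎

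The next lemma is a stability statement whose constant does not depend on the gap $1-kB$. Its proof is a cutoff argument in the spirit of [13].

**Lemma III.5.** *There is an absolute constant $z_0>0$ such that $z<z_0$ implies $z=0$.*

*Proof.* Assume that $0<z\le1$. For real $\tau$, define
$$
u(\tau)=\sum_{a\ne0}\exp(\tau/2)\,\mathbb E\min\{r(a),\exp(-\tau)\}.
$$
Then $\int u=4z$ and $u(\tau)\le(q-1)\exp(-|\tau|/2)$.

Let $r_i$ denote the likelihood ratios of $\nu_{w_i}$, with $r_i(0)=1$. Since $\pi_v(X_v)\ge\prod_i\nu_{w_i}(x_{w_i})$, equation (2) gives
$$
r(a)\le\sum_i r_i(a)+Q(a).
$$
Here $Q(a)$ is the sum of $\prod_i r_i(a_i)$ over all tuples with sum $a$ and at least two nonzero entries. By independence and (3),
$$
\sum_{a\ne0}\mathbb E\sqrt{Q(a)}\le\sum_{j\ge2}\binom kj(Bz)^j\le z^2 .
$$

Put $\gamma=2\sqrt{t(1-p)}/B$, which is at least $2/3$ by (4). Define the symmetric operator
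$$
Mu(\tau)=(1-\gamma)u(\tau)+\tfrac\gamma2\big[u(\tau+2\kappa)+u(\tau-2\kappa)\big].
$$
Replacing $r(a)$ by $\xi_a r(a)$ in the definition of $u$ produces $\mathbb E[\xi_a^{1/2}u(\tau+\log\xi_a)]=B\,Mu(\tau)$. Since $\min\{\cdot,c\}$ is subadditive and $kB<1$, we obtain
$$
u\le Mu+u_0,\qquad u_0\ge0,\qquad \textstyle\int u_0\le4z^2. \tag{5}
$$

For an integer $N\ge2$, let $\varphi(\tau)=\max\{0,\,N^2-(\tau/2\kappa)^2\}$. The function $\varphi-M\varphi$ equals $\gamma$ for $|\tau|\le2\kappa(N-1)$, and is at least $-2N\gamma$ everywhere. The integral of $u$ outside this interval is at most $4(q-1)\theta^{(N-1)/2}\le4\cdot4^{2-N}$. Integrating (5) against $\varphi$ therefore gives
$$
z\le\tfrac32N^2z^2+(2N+1)4^{2-N}.
$$
Choose $N=O(1+\log(1/z))$ so that the last term is at most $z/2$. Then $3N^2z\ge1$, which is impossible for sufficiently small $z$. ∎

The two lemmas give the following result.

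**Theorem III.6.** *There is an absolute constant $C$ such that $z=0$ whenever $d\ge Cq^{3/2}$ and $kB<1$.*

## IV. Block Decoding by Local Search

Since the minimum distance is only logarithmic, an arbitrary pattern of $o(n)$ residual errors need not be correctable. We remove the residual errors by a local search related to the flip algorithm of [14]. Our moves have logarithmic size, and the penalty for a violated check increases from stage to stage.

**Theorem IV.1.** *If $kB<1$ and $z=0$, then there is a polynomial-time decoder which is reliable at $p$.*

For $f\in A^E$, the *support graph* consists of the edges on which $f$ is nonzero, together with their endpoints. Let $\chi(f)$ be its number of edges minus its number of vertices, and put
$$
y(f)=|\partial f|,\qquad c(f)=|e+f|-|e| .
$$
These quantities are additive over components of the support graph. For fixed $f$,
$$
\mathbb E\exp(-\kappa c(f))=B^{|f|}. \tag{6}
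$$

Choose $\eta>0$ with $\rho=kB\exp(\eta)<1$, and put $\varepsilon=\min\{1/48,\ \eta/(128\kappa)\}$. The *schedule* starts at a sufficiently large constant $\lambda_0$ and continues by
$$
\lambda_{i+1}=\min\{(1+\varepsilon/2)\lambda_i,\ (1-\varepsilon/2)\log n\}.
$$
It ends on reaching $(1-\varepsilon/2)\log n$, and so has $O(\log\log n)$ terms. Write $R=R_\lambda=2n\exp(-(1+\varepsilon)\lambda)$.

**Proposition IV.2.** *With probability at least $1-(q-1)\sum_{\ell\ge g}\rho^\ell-o(1)$, the following holds for every $\lambda$ in the schedule and every $f$ with $|f|\le n\exp(-\lambda)$:*
$$
\kappa c(f)\ge\eta|f|+(1-12\varepsilon)\lambda\chi(f)-8\varepsilon\lambda y(f)-R. \tag{7}
$$

This first-moment estimate is proved in the Appendix.

At stage $\lambda$, define
$$
K=\frac{(1+4\varepsilon)\lambda}{2\kappa},\qquad D=\lceil8\lambda/\eta\rceil,\qquad \Phi(x)=|x|+K|\partial x-s| .
$$
A *move* subtracts from $x$ a word whose support graph is connected and has at most $3dD$ edges. The stage performs moves that strictly decrease $\Phi$ until none is available.

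There are polynomially many moves, because $d$ is fixed and $D=O(\log n)$. The function $\Phi$ takes at most $(|E|+1)(n+1)$ values. Each stage therefore runs in polynomial time.

**Lemma IV.3.** *Assume (7). Let $x=e+f$, where $|f|\le n\exp(-\lambda)$.*

1. *We have $\kappa(\Phi(x)-\Phi(e))\ge\eta|f|-R$.*
2. *If $|f|>4R/\eta$, then some move strictly decreases $\Phi(x)$.*

*Proof.* Write $m,\chi,y$ for $|f|,\chi(f),y(f)$. Let $T$ be the number of tree components of the support graph, and let $f'$ be the restriction of $f$ to the other components. Each tree has at least two leaves, and $\partial f\ne0$ at a leaf. Thus
$$
\chi=\chi'-T,\qquad y=2T+y',
$$
where $\chi'=\chi(f')\ge0$ and $y'\ge y(f')$.

1\) We have $\Phi(x)-\Phi(e)=c(f)+Ky$. By (7),
$$
\kappa(c(f)+Ky)\ge\eta m+(1-12\varepsilon)\lambda(\chi+y/2)-R,
$$
and $\chi+y/2\ge0$.

2\) Partition the edges of the support graph into connected pieces. A component with fewer than $D$ edges forms one piece. Any other component is divided into pieces with between $D$ and $3dD$ edges. To do this, root a spanning tree of its line graph and repeatedly detach a minimal rooted subtree with at least $D$ nodes. Such a subtree has at most $2dD$ nodes. Join the remainder to the last piece detached.

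Let $f_i$ be the restriction of $f$ to the $i$-th piece. For a vertex $v$ of the support graph, let $j_v$ be the number of pieces containing it. At most $T+m/D$ pieces are trees, so
$$
\sum_v(j_v-1)=\chi-\sum_i\chi(f_i)\le\chi+T+m/D=\chi'+m/D .
$$

Consider the contribution of $v$ to $\sum_i[y(f-f_i)-y]$. If $j_v=1$, it equals $-\mathbf 1_{\partial f(v)\ne0}$. If $j_v\ge2$, it is at most $j_v\mathbf 1_{\partial f(v)=0}$. In both cases it is at most $2(j_v-1)-\mathbf 1_{\partial f(v)\ne0}$. Hence
$$
\Sigma:=\sum_i[\Phi(x-f_i)-\Phi(x)]\le-c(f)+K(2\chi'+2m/D-y).
$$
Substitute (7) and use $2\kappa K/D\le\eta/4$. The terms containing $T$ cancel, leaving
$$
\kappa\Sigma\le-\tfrac34\eta m+16\varepsilon\lambda\chi'-\tfrac12(1-12\varepsilon)\lambda y'+R .
$$
Now apply (7) to $f'$, for which $c(f')\le m$. This gives $\lambda\chi'\le2(\kappa m+8\varepsilon\lambda y'+R)$. By the choice of $\varepsilon$, we conclude that $\kappa\Sigma\le-\eta m/2+2R<0$. Subtracting some $f_i$ therefore decreases $\Phi$. ∎

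*Proof of Theorem IV.1.* Start with the estimate of Lemma III.1 and run the stages in order. Assume (7), and suppose that stage $\lambda$ starts at a distance
$$
m_0\le(8/\eta)\,n\exp(-(1+\varepsilon/4)\lambda) \tag{8}
$$
from $e$. For the first stage this holds with probability tending to one.

Initially $\Phi(x)-\Phi(e)\le(1+2K)m_0$. Put
$$
m_1=\max\{m_0,\ (\kappa(1+2K)m_0+R)/\eta\}.
$$
If $\lambda_0$ and $n$ are large, then $m_1+3dD\le n\exp(-\lambda)$. Indeed, $m_1$ is $O(\lambda\exp(-\varepsilon\lambda/4))$ times the right side, and the right side is at least $n^{\varepsilon/2}$.

A move changes the distance from $e$ by at most $3dD$. By induction and part 1 of Lemma IV.3, the distance never exceeds $m_1$. By part 2, the stage ends at a distance of at most
$$
4R/\eta=(8/\eta)\,n\exp(-(1+\varepsilon)\lambda).
$$
This implies (8) for the next stage. At the last stage the bound is $O(n^{-\varepsilon(1-\varepsilon)/2})<1$, so the output equals $e$. Reliability follows from Proposition IV.2. ∎

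## V. Upper Bounds on the Threshold

The first bound is the simple-cycle argument, which appears in [1] for binary codes and in [9] for nonbinary codes. We include the short proof for our ensemble.

**Proposition V.1.** *If $kB>1$, then the ML block error probability on $\mathcal G(n,d,g)$ tends to one.*

*Proof.* Fix $\ell\ge g$. With probability tending to one, the cycles of length $\ell$ are disjoint. Choose a nonzero codeword $f$ on each of them. The quantity $c(f)$ is a sum of $\ell$ independent terms. The minimum of their moment generating function is $B$, attained at $-\kappa$. By Cramér's theorem, $\Pr(c(f)<0)=B^{\ell+o(\ell)}$, and this event makes ML decoding fail. The limiting success probability is therefore at most $\exp(-k^\ell B^{\ell+o(\ell)}/(2\ell))$. Let $\ell\to\infty$. ∎

For large alphabets an extensive ambiguity appears before single cycles become harmful. We write $H$ for Shannon entropy and $h$ for the binary entropy function.

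**Theorem V.2.** *There is an absolute constant $C$ with the following property. If $d\le q^{3/2}/C$, then there are $p<p^*$ and $\delta>0$ such that $H(e\mid s)\ge\delta n-o(n)$ on every locally tree-like sequence.*

*Proof.* The bounds (9) and (10) below are continuous in $p$, so it suffices to show that one of them is positive at $p=p^*$. Recall that $p^*\le1/k$. The symbols $c_i$ and $C_i$ denote positive absolute constants. We distinguish two cases according to a large constant $C_0$.

*Case 1: $q>C_0k$.* Put $L=\lfloor(q-1)/k\rfloor$. At $p=p^*$,
$$
0\le1-kp=k(B-p)\le2k\sqrt t\le2/\sqrt L .
$$
Let $W$ be the total progeny of a branching process with offspring distribution $\mathrm{Bin}(k,p)$. By [15],
$$
\Pr(W=j)=j^{-1}\Pr(\mathrm{Bin}(kj,p)=j-1).
$$
The binomial variable on the right has variance between $j/4$ and $j$. For $L\le j\le2L$, its mean is within $O(\sqrt j)$ of $j-1$. Stirling's formula gives
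$$
\Pr(W\ge L)\ge c_1/\sqrt L,\qquad \Pr(W\ge L/2)\le C_1/\sqrt L .
$$

Let $\omega$ be the set of erroneous edges, and let $S$ be the set of vertices in components of $\omega$ with at least $L$ vertices. A component in the $d$-regular tree is dominated by the sum of two copies of $W$. Hence $\mathbb E|S|\le2n\Pr(W\ge L/2)+o(n)$.

Let $\mathcal R$ consist of $S$ and the errors on all edges with an endpoint outside $S$. Then $H(s\mid\mathcal R)\le\mathbb E|S|\log q$. At least $(1-1/L)|S|$ erroneous edges lie inside $S$. Given $\omega$ and $\mathcal R$, their values are independent and uniform on $A\setminus\{0\}$. Therefore
$$
H(e\mid s)\ge H(e\mid\mathcal R)-H(s\mid\mathcal R)\ge H(\omega\mid\mathcal R)-\mathbb E|S|\Big(\frac{\log q}L+\frac1{q-1}\Big).
$$

By the chain rule, $H(\omega\mid\mathcal R)\ge\sum_i H(\omega_i\mid\omega_{-i},\mathcal R)$. Here $\omega_i$ is the indicator of edge $i$, and $\omega_{-i}$ comprises the other indicators. Suppose that both endpoints of $i$ lie in components of $\omega\setminus\{i\}$ with at least $L$ vertices. Then changing $\omega_i$ does not affect $\mathcal R$, so its conditional entropy is $h(p)$. It follows that
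$$
\frac{H(e\mid s)}n\ge\frac d2h(p)\Pr(W\ge L)^2-2\Pr(W\ge L/2)\Big(\frac{\log q}L+\frac1{q-1}\Big)-o(1). \tag{9}
$$
At $p=p^*$ we have $dh(p)/2\ge(\log k)/4$, and $L<q\le2kL$. The right side of (9) is thus at least
$$
c_2\frac{\log k}{L}-C_2\frac{\log k+\log(2L)+1}{L^{3/2}}-o(1).
$$
This is positive if $C_0$ is large enough.

*Case 2: $q\le C_0k$.* Let $e'$ be the restriction of $e$ to those components of $\omega$ which have exactly two edges, and let $e''=e-e'$. The expected number of these components is $\mu n+o(n)$, where
$$
\mu=\tfrac12dk\,p^2(1-p)^{3d-4}.
$$
Given $e''$, the probability of an admissible $e'$ is proportional to $\theta^{|e'|}$, and $e'=0$ is admissible. Each such probability is therefore at most $\theta^{|e'|}$. This gives $H(e'\mid e'')\ge2\mu n\log(1/\theta)-o(n)$.

The expected weight of $\partial e'$ is at most $3\mu n+o(n)$. Subadditivity and concavity of entropy give
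$$
H(\partial e')\le3\mu n\Big(1+\log\frac{q-1}{3\mu}\Big)+o(n).
$$
Since $H(e\mid s)\ge H(e'\mid e'')-H(\partial e')$, we obtain
$$
\frac{H(e\mid s)}n\ge\mu\Big(\log\frac{27\mu^3}{(q-1)^3\theta^2}-3\Big)-o(1). \tag{10}
$$
At $p=p^*$ we have $\mu\ge k^2p^2/128$ and $\theta\le2p/(q-1)$. By (1), also $p\ge(q-1)/(4(1+C_0)k^2)$. The argument of the logarithm is therefore at least $c_3(q-1)^3/k^2$. Thus (10) is positive if $C$ is large enough. ∎

*Proof of Theorem II.1.* Part 1 is Proposition V.1. Part 2 follows from part 1 and Theorems III.3, III.6 and IV.1. For part 3, Theorem V.2 and Fano's inequality bound the block error probability below by a positive constant independent of $g$, at some $p<p^*$. ∎

## VI. Application to Max-$q$-Cut

Let $q$ be a prime power, and put $F(p)=\big(\sqrt{(q-1)(1-p)}+\sqrt p\big)^2/q$. We use the following specialization of the fixed-target semicircle law [9, Theorem 1].

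Let a deterministic decoder always return a word with the given syndrome, and let $p_1\le1/q$. Suppose that, for every $j\le p_1|E|$, a uniformly random error of weight $j$ and all words within distance one of it are decoded correctly with probability at least $1-\gamma$, where $\gamma\le1/2$. Then DQI for Max-$q$-Cut succeeds with probability at least $1-\gamma$. Conditioned on success, its expected cut fraction is at least $F(p_1)-O_q(\gamma)-o(1)$.

**Corollary VI.1.** *Assume that $q=3$ or $d\ge Cq^{3/2}$, and let $\delta>0$. For sufficiently large $g$, and then $n$, DQI with a polynomial-time classical decoder attains an expected cut fraction of at least $F(p^*)-\delta$, with probability at least $1-\delta$ over $\mathcal G(n,d,g)$.*

*Proof.* Choose $p_1<p<p^*$ with $p_1$ close to $p^*$; note that $p^*\le1/q$. We use the local search designed for $p$, and verify (7) and (8).

The proof in the Appendix also gives (7) with $c(f)-2$ in place of $c(f)$ for $f\ne0$. The failure bounds are multiplied by $1/\theta$. By Markov's inequality, for most graphs this stronger event has probability close to one. Deleting errors cannot decrease $c(f)$, and changing one symbol decreases it by at most two. An error of weight $j\le p_1|E|$ can be obtained by deleting errors from channel noise, except with probability $o(1)$. Thus (7) holds for that error and all its neighbors with probability close to one, uniformly in $j$.

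For every $p'\in[0,p_1]$, Section III gives a bounded-depth estimator with arbitrarily small symbol error near $p'$. By compactness, finitely many estimators suffice. The decoder selects one using the fraction of nonzero syndrome symbols. For $p'=j/|E|$, this fraction concentrates at
$$
(1-1/q)\big[1-(1-qp'/(q-1))^d\big],
$$
which is strictly increasing in $p'$. Local statistics of fixed-weight errors agree with those of channel noise up to $o(1)$. Changing one symbol affects only $O(1)$ outputs of each estimator. This gives (8) for the first stage with probability close to one, again uniformly in $j$.

If the final output has the wrong syndrome, replace it by any solution of $\partial x=s$. ∎

For fixed $q$, the gain of $F(p^*)$ over a random cut is of order $1/d$. In [9], a gain of this order was obtained with exponential-time decoding, and a gain of order $1/d^2$ with polynomial-time decoding. The classical algorithms discussed there gain order $1/\sqrt d$, so the corollary does not give a quantum advantage.

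## VII. Future Research

We have not optimized $C$. For $q\ge4$, Theorem II.1 leaves open whether $p_{\rm ML}=p^*$ in the window $q^{3/2}/C<d<Cq^{3/2}$. The exact threshold below this window is also unknown.

The exponent in the running time of our decoder grows as $p$ approaches $p^*$. A decoder with a fixed exponent would be desirable. It would also be useful to establish Proposition IV.2 for the Linial–Simkin ensemble or for explicit Ramanujan graphs, since the rest of the block-decoding proof needs only local tree-likeness.

## Appendix

### Proof of Proposition IV.2

Call a word a *cycle word* if it is a codeword whose support graph is a single cycle. We treat these separately.

*Words with no cycle word as a component.* We work in the configuration model. Conditioning on the girth changes the failure bound only by a constant factor depending on $g$.

Fix $\lambda$, and let $f\ne0$ have $m\le n\exp(-\lambda)\le n/2$ edges. Call a vertex of the support graph *special* unless it has degree two and $\partial f$ vanishes there. Let $w$ be the number of special vertices, and let $j$ be the sum of their degrees. The support graph decomposes into $j/2$ paths, possibly closed, between special vertices. On each path, $f$ is determined by its value on the first edge. Moreover,
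$$
1\le w\le j\le2m,\qquad \chi=j/2-w,\qquad j\le6\chi+4y. \tag{11}
$$
To see the last inequality, observe that each special vertex $v$ satisfies $\deg v\le3(\deg v-2)+4\cdot\mathbf 1_{\partial f(v)\ne0}$, and sum over $v$.

Fix $m$, $w$ and $j$. A word $f$ is specified by the following data:

- the special vertices and their half-edges, in at most $\binom nw2^{dw}$ ways;
- a pairing of these half-edges, in at most $j^{j/2}$ ways;
- the lengths of the paths, in at most $\binom m{j/2}$ ways;
- the values on the paths, in at most $q^{j/2}$ ways;
- the outgoing half-edge at every internal vertex, in at most $k^m$ ways.

Reveal the configuration along the paths, one edge at a time. The last edge of each path must reach a prescribed half-edge. This has conditional probability at most $1/(dn-2m+1)\le1/n$. Since $j^{j/2}\binom m{j/2}\le(6m)^{j/2}$, the expected number of words is at most
$$
\binom nw k^mC_*^{\,j}\exp(-\lambda j/2),\qquad C_*=2^d\sqrt{6q}.
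$$
The inequality $\binom nw\le x^{-w}(1+x)^n$, with $x=\exp(-(1+\varepsilon)\lambda)$, bounds this by
$$
k^mC_*^{\,j}\exp(-\lambda\chi+\varepsilon\lambda j+R/2).
$$

By (6) and Markov's inequality, the expected number of these words with
$$
\kappa c(f)<\eta m+\lambda\chi-2\varepsilon\lambda j-R
$$
is at most $\rho^m(C_*\exp(-\varepsilon\lambda))^j\exp(-R/2)$. Take $\lambda_0$ so large that $C_*\le\exp(\varepsilon\lambda_0/2)$. Summing over $m$, $w$ and $j$ gives
$$
O\big(\exp(-\varepsilon\lambda/2-R/2)\big)=O(n^{-\varepsilon/8}).
$$
Here we use the first term in the exponent when $\lambda\ge\frac14\log n$, and the second term otherwise. A union bound over the schedule, together with (11), proves (7) for all these words with probability $1-o(1)$.

*Cycle words.* Each cycle supports $q-1$ cycle words. By (6), the probability that some cycle word of length $\ell\le n/2$ has $\kappa c(f)<\eta\ell$ is at most
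$$
(q-1)\sum_{g\le\ell\le n/2}\rho^\ell k^{-\ell}\,\mathbb E[N_\ell\mid\text{girth}\ge g].
$$
Revealing a cycle edge by edge shows that $\mathbb EN_\ell\le k^\ell$ in the configuration model for $\ell\le n/2$. The conditional expectations are therefore $O_g(k^\ell)$. For fixed $\ell\ge g$ they converge to $k^\ell/(2\ell)$. By dominated convergence, the displayed sum is at most $(q-1)\sum_{\ell\ge g}\rho^\ell+o(1)$.

A cycle word has $\chi=y=0$. Adding the inequalities for the cycle components to the inequality for the rest of $f$ proves (7) in general. ∎

## References

[1] L. Decreusefond and G. Zémor, "On the error-correcting capabilities of cycle codes of graphs," *Combinatorics, Probability and Computing*, vol. 6, 1997.

[2] J.-P. Tillich and G. Zémor, "Optimal cycle codes constructed from Ramanujan graphs," *SIAM Journal on Discrete Mathematics*, vol. 10, 1997.

[3] P. Nelson and S. H. M. van Zwam, "The maximum-likelihood decoding threshold for cycle codes of graphs," *IEEE Transactions on Information Theory*, vol. 62, 2016.

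[4] J. Edmonds and E. L. Johnson, "Matching, Euler tours and the Chinese postman," *Mathematical Programming*, vol. 5, 1973.

[5] C. Poulliat, M. Fossorier, and D. Declercq, "Design of regular $(2,d_c)$-LDPC codes over GF($q$) using their binary images," *IEEE Transactions on Communications*, vol. 56, 2008.

[6] A. Bennatan and D. Burshtein, "Design and analysis of nonbinary LDPC codes for arbitrary discrete-memoryless channels," *IEEE Transactions on Information Theory*, vol. 52, 2006.

[7] C.-C. Wang, S. R. Kulkarni, and H. V. Poor, "Finite-dimensional bounds on $\mathbb Z_m$ and binary LDPC codes with belief propagation decoders," *IEEE Transactions on Information Theory*, vol. 53, 2007.

[8] K. Nakamura, Y. Kabashima, and D. Saad, "Statistical mechanics of low-density parity check error-correcting codes over Galois fields," arXiv:cond-mat/0010073, 2000.

[9] A. Apte, S. Chakrabarti, A. Gu, S. P. Jordan, O. Parekh, R. Shaydulin, J. Watkins, N. Yosri, and A. Zalcman, "Cycle codes and decoded quantum interferometry," arXiv:2609.40036, 2026.

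[10] S. P. Jordan et al., "Optimization by decoded quantum interferometry," *Nature*, vol. 646, 2025.

[11] N. C. Wormald, "Models of random regular graphs," in *Surveys in Combinatorics*, Cambridge University Press, 1999.

[12] M. G. Luby and M. Mitzenmacher, "Verification-based decoding for packet-based low-density parity-check codes," *IEEE Transactions on Information Theory*, vol. 51, 2005.

[13] É. Brunet and B. Derrida, "Shift in the velocity of a front due to a cutoff," *Physical Review E*, vol. 56, 1997.

[14] M. Sipser and D. A. Spielman, "Expander codes," *IEEE Transactions on Information Theory*, vol. 42, 1996.

[15] M. Dwass, "The total progeny in a branching process and a related random walk," *Journal of Applied Probability*, vol. 6, 1969.
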